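\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\E}{{\bf E}\,}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title{\bf On Weyl factors in Khinchin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every weight $w(n)=o(\log\log n)$ we construct a set which violates
Khinchin's conjecture and whose Fourier coefficients are square summable with
respect to $w$. This answers a question of Berkes and Weber. We also determine
exactly which monotone weights, and which strongly multiplicative weights
$w\ge 1$, can replace the divisor sum in Koksma's criterion.
\end{abstract}

\section{Introduction}

We write $|E|$ for the Lebesgue measure of a subset $E$ of $\T=\R/\Z$, and
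$e(x)=\exp(2\pi ix)$. For a real or complex valued function
\[
f\in L^2(\T),\qquad f(x)\sim\sum_{n\in\Z}a_ne(nx),
\]
put $T_kf(x)=f(kx)$ and $A_Nf=N^{-1}\sum_{k\le N}T_kf$. In 1923 Khinchin
\cite{kh} asked whether
\begin{equation}\label{khin}
\lim_{N\to\infty}A_Nf(x)=\int_\T f\qquad\text{a.e.}
\end{equation}
whenever $f$ is the indicator function of a measurable set. The answer is
negative, as Marstrand \cite{ma} proved in 1970; other counterexamples are due
to Bourgain \cite{bo} and to Quas and Wierdl \cite{qw}. One is therefore led to
ask which conditions on the $a_n$ restore (\ref{khin}). Given a weight
$w:\N\to[0,\infty]$, let
\[
\|f\|_w^2=\sum_{n\ne0}|a_n|^2w(|n|)\qquad(0\cdot\infty=0),
\]
and call $w$ {\it admissible} if (\ref{khin}) holds for every $f\in L^2(\T)$
with $\|f\|_w<\infty$. By a theorem of Koksma \cite{ko}, the weight
\[
\sigma_{-1}(n)=\sum_{d|n}\frac1d\asymp\prod_{p|n}\Big(1+\frac1p\Big)
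\]
is admissible. Here and below $p$ denotes a prime. As
$\sigma_{-1}(n)\ll\log\log n$ for $n\ge3$, the Weyl factor $\log\log n$ is
sufficient as well, and Bourgain \cite[p.~89]{bo} remarked without proof that
it cannot be essentially improved.

The closest earlier result is Theorem 1 of Berkes and Weber \cite{bw}. It states
that a weight $w(n)=o(\log\log n)$ is not admissible, provided that it is
sub-multiplicative and bounded in mean. They asked whether these two hypotheses
can be dropped. The hypotheses cover $\sigma_{-1}(n)^{1-\e}$, but they exclude
every unbounded monotone weight, even $\log\log\log n$. Our first theorem removes
both of them. Moreover, the counterexample is an indicator function, as in
Khinchin's question, and its averages oscillate as much as possible.

\bigskip\noindent
{\bf Theorem 1.} {\it Let $w:\N\to[0,\infty)$ satisfy $w(n)=o(\log\log n)$.
Then there is a measurable set $E\subset\T$ such that $\|1_E\|_w<\infty$ and
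\[
\liminf_{N\to\infty}A_N1_E(x)=0,\qquad
\limsup_{N\to\infty}A_N1_E(x)=1\qquad\text{a.e.}
\]}

For monotone weights the same construction gives a complete answer.

\bigskip\noindent
{\bf Theorem 2.} {\it A non-decreasing weight $w:\N\to[0,\infty)$ is admissible
if and only if
\begin{equation}\label{mono}
\liminf_{n\to\infty}\frac{w(n)}{\log\log n}>0.
\end{equation}
If (\ref{mono}) fails, there is a nonnegative $f\in L^2(\T)$ with
$\|f\|_w<\infty$ and $\limsup_NA_Nf=\infty$ a.e.}

\bigskip
Koksma's weight is arithmetic, however, and it is much smaller than
$\log\log n$ for most $n$. Theorems 1 and 2 do not tell us whether it can be
lowered at some primes, perhaps at the price of raising it at others. To decide
this we consider all strongly multiplicative weights $w\ge1$, that is,
\begin{equation}\label{mult}
w(n)=\prod_{p|n}\Big(1+\frac{c_p}{p}\Big),\qquad 0\le c_p\le\infty .
\end{equation}
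Put
\[
\lambda(c)=\max_{0\le r\le1}(2r-cr^2)=
\begin{cases}2-c&\text{if }0\le c\le1,\\ 1/c&\text{if }1\le c\le\infty.\end{cases}
\]

\bigskip\noindent
{\bf Theorem 3.} {\it The weight (\ref{mult}) is admissible if and only if
\begin{equation}\label{crit}
\sup_{y\ge2}\ \sum_{p\le y}\frac{\lambda(c_p)-1}{p}<\infty .
\end{equation}
If (\ref{crit}) fails, there is an $f\in L^2(\T)$ with $\|f\|_w<\infty$ and
$\limsup_N|A_Nf|=\infty$ a.e.}

\bigskip
Koksma's theorem is the case $c_p=1$, in which every term of (\ref{crit})
vanishes. Theorem 3 goes beyond it in the positive direction too. The first
corollary says that $\sigma_{-1}$ is a minimal admissible weight of the form
(\ref{mult}), but not the least one.

\bigskip\noindent
{\bf Corollary 1.} {\it (a) If a weight (\ref{mult}) is admissible and
$w\ll\sigma_{-1}$, then $w\asymp\sigma_{-1}$.

\smallskip\noindent
(b) The weight (\ref{mult}) with $c_p=1/2$ for $p\equiv1\pmod4$ and $c_p=2$ for
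all other primes is admissible, although $\liminf_n w(n)/\sigma_{-1}(n)=0$.}

\bigskip
Infinite values of $c_p$ restrict the spectrum of $f$. In this way we get a
sharp condition under which square integrability alone implies (\ref{khin}).

\bigskip\noindent
{\bf Corollary 2.} {\it Let $S$ be a set of primes. Relation (\ref{khin}) holds
for all $f\in L^2(\T)$ whose nonzero frequencies have no prime factor outside
$S$ if and only if
\[
\sum_{p\le y,\ p\in S}\frac1p\le\frac12\log\log y+O(1)\qquad(y\to\infty).
\]}

For example, the primes $p\equiv1\pmod4$ have this property, and it is lost on
adjoining any further set of primes whose reciprocals have a divergent sum.
We do not classify completely arbitrary weights. In particular, we do not know
whether (\ref{khin}) holds for every $f\in L^2(\T)$ with squarefree spectrum.

The proofs use neither the entropy method nor the results of \cite{bw}. Our
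counterexamples start from the idea of Quas and Wierdl \cite{qw} that, on a
Rokhlin tower, $T_k$ acts as the translation by $\log k$. To control Fourier
coefficients we need a tower of small complexity, and this is provided by
Lemma~1. Its proof combines sets of integers with small prime factors, as in
\cite{ma} and \cite{bo}, with a selection rule known from min-wise hashing
\cite{br}. The positive half of Theorem 3 rests on splitting the sum
$\sum_{k\le N}T_k$ into a Dirichlet convolution. One factor is estimated through
the function $g(m)=\sum_{n\ne0}|a_{mn}|^2$, which also appears in \cite{bw}, and
the other by positivity, with a truncation as in \cite[Section 3]{qw}. The
negative half uses a completely multiplicative test vector of the kind familiar
from the resonance method \cite{hi}, \cite{so}, together with the Green--Tao
theorem \cite{gt} and the randomization of Stein \cite{st} and Sawyer \cite{sa}.

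\section{Proof of Theorems 1 and 2}

\noindent
{\bf Lemma 1.} {\it For every sufficiently large integer $R$ there are a real
step function $\phi$ on $\T$ with at most $\exp(R^7)$ discontinuities and a set
$G\subset\T$ with $|G|\ge1-1/R$ such that
\begin{equation}\label{flow}
\phi(kx)=\phi(x)+\log k\qquad(x\in G,\ 1\le k\le R).
\end{equation}}

\noindent
{\bf Proof.} Let $\F(u,v)$ be the set of integers $\prod_{p\le R}p^{\nu_p}$ with
$u\le\nu_p<v$ for all $p\le R$. Put $L=R^5$ and
\[
\F=\F(0,L),\qquad \F^-=\F(R,L),\qquad \F^+=\F(0,L+R).
\]
Then
\begin{equation}\label{box}
\F^-\subset k\F\subset\F^+\quad(1\le k\le R),\qquad
\frac{\#\F^+}{\#\F^-}\le\Big(\frac{L+R}{L-R}\Big)^R=1+O(R^{-3}).
\end{equation}
Let $\delta=2R/\#\F^-$, and let $(x,z)$ be uniformly distributed on $\T^2$. The
fractional parts $\{mx-z\}$, $m\in\N$, are uniformly distributed and pairwise
independent. By Chebyshev's inequality, the probability that $\{mx-z\}\ge\delta$
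for all $m\in\F^-$ is at most $1/(2R)$. By (\ref{box}), the probability that
$\{mx-z\}<\delta$ for some $m\in\F^+\setminus\F^-$ is $O(R^{-2})$. Hence we can
fix $z$ so that the set $G$ of irrational $x$ for which neither event occurs has
measure at least $1-1/R$.

For $x\in\T$ let $q(x)$ be the least $m\in\F$ at which $\{mx-z\}$ attains its
minimum over $\F$. If $x\in G$, then the minimum over the larger set $\F^+$ is
attained at exactly one $m$, and this $m$ lies in $\F^-$. By (\ref{box}), it is
also the minimizer over $k\F$ for each $k\le R$. Thus $kq(kx)=m=q(x)$, and
$\phi=-\log q$ satisfies (\ref{flow}).

The order of the numbers $\{mx-z\}$, $m\in\F$, can change only at a point where
$mx=z$ or $mx=m'x$ in $\T$, with $m\ne m'$ in $\F$. There are at most
$(\max\F)^3\le R^{3RL}\le\exp(R^7)$ such points. \qed

\bigskip\noindent
{\bf Lemma 2.} {\it Let $0<\e<1/2$, let $R$ be sufficiently large in terms of
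$\e$, and let $G$ be as in Lemma 1. There is a set $B\subset\T$ such that $1_B$
is a step function with at most $\exp(R^7)$ discontinuities, and
\[
|B|\le\frac{2\log(1/\e)}{\log R},\qquad
\max_{\sqrt R/2\le N\le R}A_N1_B(x)\ge1-2\e\quad(x\in G).
\]}

\noindent
{\bf Proof.} Put $\Lambda=\frac12\log R$ and
\[
B_s=\{x:\ \phi(x)-s\in[\log\e,0]+\Lambda\Z\}.
\]
The mean of $|B_s|$ over $0\le s<\Lambda$ is $\log(1/\e)/\Lambda$. Fix $s$ for
which $|B_s|$ does not exceed this mean, and let $B=B_s$. Given $x\in G$, choose
$t\in[\Lambda,2\Lambda)$ with $\phi(x)+t-s\in\Lambda\Z$, and put
$N=\lfloor e^t\rfloor$. By (\ref{flow}) we have $kx\in B$ whenever
$\e e^t\le k\le N$. Fewer than $\e e^t\le2\e N$ of the integers $k\le N$ lie
outside this range. \qed

\bigskip\noindent
{\bf Proof of Theorem 1.} Put $R_0=1$ and $E_0=\emptyset$. We choose integers
$R_i\ge2R_{i-1}$ inductively. Let $B_i$ and $G_i$ be the sets given by Lemma 2
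for $R=R_i$ and $\e=1/(i+2)$, write $K_i=\exp(R_i^7)$, and define
\[
E_i=E_{i-1}\cup B_i\quad(i\text{ odd}),\qquad
E_i=E_{i-1}\setminus B_i\quad(i\text{ even}).
\]
The function $d_i=1_{E_i}-1_{E_{i-1}}$ satisfies $|d_i|\le1_{B_i}$ and has total
variation at most $K_1+\dots+K_i\le2K_i$. Its $n$th Fourier coefficient is
therefore at most $K_i/|n|$ in modulus. Since $w(n)\ll\sqrt n$, Parseval's
identity gives
\[
\|d_i\|_w^2\le|B_i|\max_{n\le K_i^6}w(n)+2K_i^2\sum_{n>K_i^6}\frac{w(n)}{n^2}
\ll\frac{\log(i+2)}{\log R_i}\max_{n\le K_i^6}w(n)+\frac1{K_i}.
\]
Now $\log\log K_i^6\ll\log R_i$, so for fixed $i$ the right side tends to $0$ as
$R_i\to\infty$. Hence we can take $R_i$ so large that
\[
\|d_i\|_w\le2^{-i},\qquad |B_i|\le2^{-i}/R_{i-1}.
\]
Then $1_{E_i}$ converges in $L^1$ to an indicator function $1_E$, and
$\|1_E\|_w\le1$ by Fatou's lemma. Furthermore,
\[
|E\triangle E_i|\le\sum_{l>i}|B_l|\le2^{-i}/R_i .
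\]
So the set of $x$ such that $kx\in E\triangle E_i$ for some $k\le R_i$ has
measure at most $2^{-i}$. By the Borel--Cantelli lemma, for almost every $x$ and
all large $i$ we have $x\in G_i$ and $A_N1_E(x)=A_N1_{E_i}(x)$ for all
$N\le R_i$. The set $E_i$ contains $B_i$ when $i$ is odd and is disjoint from
$B_i$ when $i$ is even. Lemma 2 thus yields an $N\ge\sqrt{R_i}/2$ with
$A_N1_E(x)\ge1-2/(i+2)$ in the first case, and with $A_N1_E(x)\le2/(i+2)$ in the
second. \qed

\bigskip\noindent
{\bf Proof of Theorem 2.} If (\ref{mono}) holds, then $\sigma_{-1}\ll1+w$, and
$w$ is admissible by Koksma's theorem (which is reproved in Section 3).

Otherwise, let $X$ tend to infinity through integers with
$w(X)=o(\log\log X)$. Apply Lemma 2 with $\e=1/8$ and
$R=\lfloor(\log X)^{1/8}\rfloor$, so that $K=\exp(R^7)=X^{o(1)}$ and
$|B|\ll1/\log\log X$. Let $u\ge0$ be the Fej\'er mean of $1_B$ of order $X$. Then
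\[
\|u\|_2^2+\|u\|_w^2\le(1+w(X))|B|=o(1),
\]
\[
\|u-1_B\|_2^2\ll\sum_{n\ge1}\min\Big(1,\frac nX\Big)^2\frac{K^2}{n^2}
\ll\frac{K^2}X .
\]
Outside a set of measure $O(RK^2/X)=o(1)$ we have $|u(kx)-1_B(kx)|\le1/4$ for all
$k\le R$. Consequently $\sup_NA_Nu\ge1/2$ outside a set of measure $o(1)$.

Choose such functions $u_i$ with $\|u_i\|_2+\|u_i\|_w\le2^{-i}$ and with
exceptional sets of measure at most $2^{-i}$. The function $f=\sum_iiu_i$
belongs to $L^2(\T)$ and has $\|f\|_w<\infty$. Since $f\ge iu_i$ for every $i$,
we get $\sup_NA_Nf=\infty$ a.e. \qed

\section{Proof of Theorem 3: sufficiency}

In this section $f\in L^2(\T)$ has $a_0=0$. We put
\[
g(m)=\sum_{n\ne0}|a_{mn}|^2,\qquad I_j=[2^j,2^{j+1})\cap\N\quad(j\ge0).
\]
By an {\it average} we mean a finite convex combination of the operators $T_k$.
Averages are positive, preserve constants and integrals, and are contractions of
$L^2(\T)$.

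\bigskip\noindent
{\bf Lemma 3.} {\it Let $\beta:\N\to[0,1]$ be completely multiplicative, and put
\[
F_u=2^{-u}\max_{M<2^{u+1}}\Big|\sum_{k\le M}\beta(k)T_kf\Big|,\qquad
s_i=\sum_{m\in I_i}\frac{\beta(m)g(m)^{1/2}}m .
\]
Then, with an absolute implied constant,
\begin{equation}\label{Fu}
\|F_u\|_2\ll\sum_{i=0}^u2^{(i-u)/3}s_i\qquad(u\ge0).
\end{equation}}

\noindent
{\bf Proof.} Let $d=(k,l)$, $k=dk'$ and $l=dl'$. Then
\[
|\langle T_kf,T_lf\rangle|=\Big|\sum_{n\ne0}a_{l'n}\overline{a_{k'n}}\Big|
\le g(k')^{1/2}g(l')^{1/2}.
\]
For a finite interval $I\subset\N$ define
\[
\nu_d(I)=\sum_{m:\ dm\in I}\beta(m)g(m)^{1/2},\qquad
\Phi(I)=\sum_{d\ge1}\nu_d(I)^{3/2}.
\]
Grouping the pairs $(k,l)$ by their greatest common divisor, we obtain
\begin{equation}\label{Phi}
\Big\|\sum_{k\in I}\beta(k)T_kf\Big\|_2
\le\Big(\sum_d\nu_d(I)^2\Big)^{1/2}\le\Phi(I)^{2/3}.
\end{equation}
Each $\nu_d$ is additive, so $\Phi$ is superadditive.

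Let $S^*(I)$ be the largest modulus of the sums of $\beta(k)T_kf$ over the
initial segments of $I$. We show that $\|S^*(I)\|_2\le10\Phi(I)^{2/3}$ by
induction on the length of $I$, following M\'oricz \cite{mo}. This is trivial if
$I$ is empty. Otherwise let $k_0$ be the largest element of $I$ for which
$I'=\{k\in I:k<k_0\}$ satisfies $\Phi(I')\le\Phi(I)/2$. By superadditivity,
$I''=\{k\in I:k>k_0\}$ also satisfies $\Phi(I'')\le\Phi(I)/2$. We have
\[
S^*(I)\le\Big|\sum_{k\in I,\ k\le k_0}\beta(k)T_kf\Big|
+\big(S^*(I')^2+S^*(I'')^2\big)^{1/2}.
\]
By (\ref{Phi}) and the induction hypothesis,
$\|S^*(I)\|_2\le(1+10\cdot2^{-1/6})\Phi(I)^{2/3}\le10\Phi(I)^{2/3}$.

Now take $I=[1,2^{u+1})\cap\N$. The integers $m\in I_i$ contribute at most
$2^{i+1}s_i$ to $\nu_d(I)$, and they contribute nothing unless $i\le u$ and
$d<2^{u-i+1}$. Minkowski's inequality in $\ell^{3/2}$ gives
\[
\Phi(I)^{2/3}\le\sum_{i=0}^u2^{i+1}s_i\,2^{2(u-i+1)/3},
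\]
and (\ref{Fu}) follows. \qed

\bigskip\noindent
{\bf Lemma 4.} {\it Let $(h_u)$ be a finite or infinite sequence of nonnegative
functions with $H=\sum_u\|h_u\|_2<\infty$, and let $U_{j,u}$ be averages. Then
for all $t>0$
\[
\sum_{j\ge1}\Big|\Big\{\sum_uU_{j,u}h_u>t\sqrt j\Big\}\Big|\le\frac{8H^2}{t^2}.
\]}

\noindent
{\bf Proof.} We may omit the $h_u$ which vanish a.e. Put
$t_u=t\|h_u\|_2/(2H)$, so that $\sum_ut_u=t/2$. Since
$h_u\le t_u\sqrt j+h_u1_{\{h_u>t_u\sqrt j\}}$, Markov's inequality bounds the
$j$th term of the series by
\[
\frac2{t\sqrt j}\sum_u\int_\T h_u1_{\{h_u>t_u\sqrt j\}}.
\]
We sum over $j$ using $\sum_{j<y^2}j^{-1/2}\le2y$. The result is at most
$(4/t)\sum_u\|h_u\|_2^2/t_u=8H^2/t^2$. \qed

\bigskip
We shall also use the following standard estimate
\cite[Theorem 01]{ht}. If $h:\N\to[0,1]$ is multiplicative and $y\ge2$, then
\begin{equation}\label{HT}
\frac{\log y}{y}\sum_{n\le y}h(n)\ll\sum_{n\le y}\frac{h(n)}n
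\ll\exp\Big(\sum_{p\le y}\frac{h(p)}p\Big),
\end{equation}
with absolute implied constants.

\bigskip\noindent
{\bf Proof of the sufficiency of (\ref{crit}).} Replacing $c_p$ by
$\min(c_p,\sqrt p)$ does not increase $w$ and changes $\lambda(c_p)$ by at most
$p^{-1/2}$. So we may assume that $c_p\le\sqrt p$. Let $\|f\|_w<\infty$ and
$a_0=0$, and put $M_j=\max_{N\in I_j}|A_Nf|$. We shall prove that
\begin{equation}\label{weak}
\sum_{j\ge0}|\{M_j>t\}|\ll t^{-2}\|f\|_w^2\qquad(t>0).
\end{equation}
By the Borel--Cantelli lemma this implies that $A_Nf\to0$ a.e. The implied
constants below depend only on the supremum in (\ref{crit}).

Let $\beta$ be the completely multiplicative function with
$\beta(p)=\min(c_p,1)$, and define
\[
\alpha(m)=\prod_{p|m}(1-\beta(p)),\qquad
\kappa(m)=\prod_{p|m}\min\Big(c_p,\frac1{c_p}\Big),\qquad
c(m)=\prod_{p|m}c_p .
\]
Checking at prime powers, we see that
\begin{equation}\label{alg}
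\sum_{lk=n}\alpha(l)\beta(k)=1,\qquad \beta(m)^2\le\kappa(m)c(m),\qquad
2\alpha(p)+\kappa(p)=\lambda(c_p).
\end{equation}
Put
\[
V_j=\exp\Big(\sum_{p<2^{j+1}}\frac{\alpha(p)}p\Big),\qquad
W_j=\exp\Big(\sum_{p<2^{j+1}}\frac{\kappa(p)}p\Big).
\]
By (\ref{crit}), (\ref{alg}) and Mertens' theorem,
\begin{equation}\label{VW}
V_j^2W_j\ll j+1,\qquad V_u\ll(1+u-i)V_i\quad(i\le u).
\end{equation}
Next put
\[
\theta_j=\sum_{m\in I_j}\frac{\alpha(m)}m,\qquad
D_j=\sum_{m\in I_j}\frac{\kappa(m)}m,\qquad
C_j=\sum_{m\in I_j}\frac{c(m)g(m)}m .
\]
From (\ref{HT}) we get
\begin{equation}\label{thetaD}
\theta_j\ll\frac{V_j}{j+1},\quad \sum_{v\le j}\theta_v\ll V_j,\qquad
D_j\ll\frac{W_j}{j+1},\quad \sum_{i\le j}D_i\ll W_j .
\end{equation}
Let $F_u$ and $s_i$ be as in Lemma 3. The Cauchy--Schwarz inequality and
(\ref{alg}) give $s_i^2\le D_iC_i$. Also, since $c_p\le\sqrt p$,
\begin{equation}\label{C}
\sum_{i\ge0}C_i=\sum_{n\ne0}|a_n|^2\sum_{m|n}\frac{c(m)}m
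\le\sum_{n\ne0}|a_n|^2\prod_{p|n}\Big(1+\frac{c_p}{p-1}\Big)\ll\|f\|_w^2 .
\end{equation}

The first identity in (\ref{alg}) shows that
\[
A_Nf=\frac1N\sum_{l\le N}\alpha(l)\,T_l\sum_{k\le N/l}\beta(k)T_kf .
\]
If $N\in I_j$ and $l\in I_v$, then $N/l<2^{j-v+1}$, so the inner sum is at most
$2^{j-v}F_{j-v}$ in modulus, and $2^{j-v}/N\le2/l$. Choose averages $U_v$ with
$\theta_vU_v=\sum_{l\in I_v}\alpha(l)l^{-1}T_l$. Then $M_j\le2M_j'+2M_j''$, where
\[
M_j'=\sum_{0\le v\le j/2}\theta_vU_vF_{j-v},\qquad
M_j''=\sum_{j/2<v\le j}\theta_vU_vF_{j-v}.
\]

The functions $M_j'$ are square summable. Indeed,
\[
\|M_j'\|_2^2\le\Big(\sum_{v\le j/2}\theta_v\Big)
\sum_{v\le j/2}\theta_v\|F_{j-v}\|_2^2,
\]
and the index $u=j-v$ satisfies $u\ge j/2\ge v$. Using (\ref{thetaD}),
(\ref{Fu}) and (\ref{VW}), we obtain
\begin{align}
\sum_j\|M_j'\|_2^2&\ll\sum_uV_u^2\|F_u\|_2^2
\ll\sum_u\sum_{i\le u}2^{(i-u)/3}V_u^2s_i^2\nonumber\\
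&\ll\sum_iV_i^2D_iC_i\ll\sum_iC_i .\label{M1}
\end{align}

We turn to $M_j''$. For $j/2<v\le j$ we have
$\theta_v\ll V_j/(j+1)\ll((j+1)W_j)^{-1/2}$, whence
\begin{equation}\label{M2}
M_j''\ll\frac1{\sqrt{(j+1)W_j}}\sum_{u\le j}U_{j-u}F_u .
\end{equation}
Divide the nonnegative integers into the consecutive blocks
\[
Z_\nu=\{j:\ 4^\nu\le W_j<4^{\nu+1}\}\qquad(\nu\ge0),
\]
which may be empty or infinite, and put $\gamma_\nu^2=\sum_{i\in Z_\nu}C_i$. By
(\ref{thetaD}) we have $\sum_{i\in Z_\mu}D_i\ll4^\mu$, so that
$\sum_{i\in Z_\mu}s_i\ll2^\mu\gamma_\mu$. As $Z_0\cup\dots\cup Z_\nu$ is an
initial segment, (\ref{Fu}) gives
\[
H_\nu:=\sum_{u\in Z_0\cup\dots\cup Z_\nu}\|F_u\|_2
\ll\sum_{\mu\le\nu}2^\mu\gamma_\mu .
\]
By (\ref{M2}) and Lemma 4,
$\sum_{j\in Z_\nu}|\{M_j''>t\}|\ll t^{-2}4^{-\nu}H_\nu^2$. Therefore
\[
\sum_j|\{M_j''>t\}|\ll t^{-2}\sum_\nu\Big(\sum_{\mu\le\nu}2^{\mu-\nu}\gamma_\mu\Big)^2
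\ll t^{-2}\sum_iC_i .
\]
Together with (\ref{M1}) and (\ref{C}), this proves (\ref{weak}). \qed

\section{Proof of Theorem 3: necessity}

Suppose that (\ref{crit}) fails, and let ${\mathcal P}=\{p:c_p\le2\}$. Note that
$w(p)\le2$ for $p\in{\mathcal P}$. The set ${\mathcal P}$ has positive upper
density relative to the primes. For otherwise
$\sum_{p\le y,\,p\in{\mathcal P}}1/p=o(\log\log y)$, and since
$\lambda(c_p)\le1/2$ for $p\notin{\mathcal P}$, the sum in (\ref{crit}) would
tend to $-\infty$. Green and Tao \cite[Theorem 1.2]{gt} proved that every set of
primes of positive relative upper density contains arbitrarily long arithmetic
progressions. This applies to ${\mathcal P}\cap(Y,\infty)$ for every $Y$.

\bigskip\noindent
{\bf Proposition.} {\it Let $J\ge2$ be an integer, $P=e^J$, and
\[
\Delta=\exp\Big(\sum_{p\le P}\frac{\lambda(c_p)-1}p\Big).
\]
There are a number $t>0$ and a trigonometric polynomial $f$, all of whose
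frequencies are positive, such that
\[
t^2\,\Big|\Big\{\max_{N\le P}|A_Nf|\ge t\Big\}\Big|>c_0\Delta\|f\|_w^2 ,
\]
where $c_0>0$ is an absolute constant.}

\bigskip\noindent
{\bf Proof.} We first choose a coefficient vector. Let $r$ be the completely
multiplicative function with $r(p)=\min(1/c_p,1-1/p)$ for $p\le P$, and $r(p)=0$
for $p>P$. Put
\[
\Lambda=J+1,\qquad \kappa(p)=\min(c_p,1/c_p),\qquad
W=\exp\Big(\sum_{p\le P}\frac{\kappa(p)}p\Big).
\]
The number $\Sigma=\sum_nr(n)^2$ is finite. We have
$\sum_nr(n)r(kn)=r(k)\Sigma$ and
\[
\frac1\Sigma\sum_nr(n)^2w(n)=\prod_{p\le P}\Big(1+\frac{c_pr(p)^2}p\Big)\le W .
\]
Let $b(n)=\Sigma^{-1/2}r(n)$ for $n\le Y$ and $b(n)=0$ for $n>Y$. If the integer
$Y$ is large enough, then
\begin{equation}\label{b}
\sum_nb(n)^2\le1,\quad \sum_nb(n)^2w(n)\le W,\quad
\sum_nb(n)b(kn)\ge\frac{r(k)}2\quad(k\le P).
\end{equation}

For $0\le j\le J$ let $Q_j=(e^{j-1},e^j]\cap\N$ and
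$\rho_j=\sum_{k\in Q_j}r(k)/k$, and put $\rho=\sum_j\rho_j$. The Dirichlet
convolution of $r$ with $\tilde r(m)=\prod_{p|m}(1-r(p))$ is identically $1$.
Hence, by (\ref{HT}),
\[
\log P\le\sum_{n\le P}\frac1n\le\rho\sum_{m\le P}\frac{\tilde r(m)}m
\ll\rho\,\log P\,\exp\Big(-\sum_{p\le P}\frac{r(p)}p\Big).
\]
Since $2r(p)-\kappa(p)=\lambda(c_p)+O(1/p)$ for $p\le P$, it follows that
\begin{equation}\label{rho}
\frac{\rho^2}{\Lambda W}\gg\Delta .
\end{equation}
Let $\rho_1^*\ge\dots\ge\rho_\Lambda^*$ be the decreasing rearrangement of the
$\rho_j$. Then $\rho\le2\sqrt\Lambda\max_M\sqrt M\rho_M^*$. So there are $\tau>0$
and $M\ge1$ such that
\begin{equation}\label{tau}
\#\{j:\rho_j\ge\tau\}\ge M,\qquad M\tau^2\ge\frac{\rho^2}{4\Lambda}.
\end{equation}

Next we construct a random polynomial. Take $\phi$ and $G$ from Lemma 1, with a
large $R\ge PY$. Divide $\T$ into equal arcs, so short that the set $G'$ of those
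$y\in G$ for which $y,2y,\dots,Ry$ lie in distinct arcs has measure at least
$1/2$. Let $\xi$ be a random function which is constant on each arc, its values
on the arcs being independent symmetric signs. Let $s$ be uniformly distributed
on $[0,\Lambda)$ and independent of $\xi$. Let $\chi$ be the indicator function
of $[-2,0]+\Lambda\Z$, and put
\[
h_n(y)=\xi(y)\,\chi(\phi(y)-\log n-s)\qquad(n\le Y).
\]
Then $\E\|h_n\|_2^2=2/\Lambda$, and by (\ref{flow})
\begin{equation}\label{hn}
h_n(kny)=\xi(kny)\,\chi(\phi(y)+\log k-s)\qquad(y\in G,\ k\le P,\ n\le Y).
\end{equation}

Let $\eta>0$. As $\phi$ takes finitely many values, only finitely many functions
can occur as $h_n$. Hence there is an $L\ge1$ such that the $L$th Fourier partial
sum $h_n^L$ of $h_n$ satisfies $\|h_n-h_n^L\|_2\le\eta$ for all $n$, $\xi$ and
$s$. By the Green--Tao theorem we can choose $\ell,\ell'\in\N$ such that all the
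numbers $\ell+\nu\ell'$, $|\nu|\le L$, belong to ${\mathcal P}\cap(Y,\infty)$.
Define
\[
f(x)=\sum_{n\le Y}b(n)e(n\ell x)h_n^L(n\ell'x),\qquad
\tilde f(x)=\sum_{n\le Y}b(n)e(n\ell x)h_n(n\ell'x).
\]
The frequencies $n(\ell+\nu\ell')$ occurring in $f$ are positive and distinct,
because the second factor is a prime exceeding $Y$. For the same reason,
$w(n(\ell+\nu\ell'))\le2w(n)$. Thus (\ref{b}) gives
\begin{equation}\label{norm}
\E\|f\|_w^2\le2\sum_nb(n)^2w(n)\,\E\|h_n\|_2^2\le\frac{4W}\Lambda .
\end{equation}

We now bound the averages from below. Fix $x$ with $y=\ell'x\in G'$; these $x$
form a set of measure at least $1/2$. For each $s$ there is a unique
$j\in\{0,\dots,J\}$ with
\[
\phi(y)+j-s\in(-1,0]+\Lambda\Z ,
\]
and this $j$ is uniformly distributed on $\{0,\dots,J\}$. Put
$N=\lfloor e^j\rfloor$. By (\ref{hn}),
\[
A_N\tilde f(x)=\sum_{m\le R}b^*(m)e(m\ell x)\xi(my),
\]
where
\[
b^*(m)=\frac1N\sum_{k\le N,\ k|m}\chi(\phi(y)+\log k-s)\,b(m/k).
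\]
All terms of the last sum are nonnegative, and $\chi(\phi(y)+\log k-s)=1$ for
$k\in Q_j$. Hence, by (\ref{b}),
\[
\Big(\sum_mb^*(m)^2\Big)^{1/2}\ge\sum_mb^*(m)b(m)
\ge\frac1{2N}\sum_{k\in Q_j}r(k)\ge\frac{\rho_j}6 .
\]
Conditionally on $s$, the $b^*(m)$ are constants and the $\xi(my)$ are
independent signs. A Rademacher sum $Z$ with complex coefficients satisfies
$\E|Z|^4\le3(\E|Z|^2)^2$. The Paley--Zygmund inequality therefore shows that
$|A_N\tilde f(x)|\ge\rho_j/12$ with conditional probability at least $3/16$. By
(\ref{tau}) and Fubini's theorem,
\[
\E\Big|\Big\{\max_{N\le P}|A_N\tilde f|\ge\frac\tau{12}\Big\}\Big|
\ge\frac12\cdot\frac M\Lambda\cdot\frac3{16}.
\]
On the other hand,
\[
\Big\|\max_{N\le P}|A_N(f-\tilde f)|\Big\|_2\le P\|f-\tilde f\|_2\le PY\eta .
\]
None of $P$, $Y$, $\tau$, $M$ depends on $\eta$. So if $\eta$ is small enough and
$t=\tau/24$, then
\[
t^2\,\E\Big|\Big\{\max_{N\le P}|A_Nf|\ge t\Big\}\Big|\ge\frac{t^2M}{16\Lambda}
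\gg\frac{\rho^2}{\Lambda^2}\gg\Delta\,\frac W\Lambda
\]
by (\ref{tau}) and (\ref{rho}). Comparing this with (\ref{norm}), we see that
some realization of $f$ has the required property. \qed

\bigskip\noindent
{\bf Proof of the necessity of (\ref{crit}).} The sum in (\ref{crit}) changes by
$O(1)$ between $y=e^J$ and $y=e^{J+1}$, so $\Delta$ is unbounded as a function of
$J$. After rescaling, the Proposition gives for each $\nu\ge1$ a polynomial $f$
and a set $E$ of positive measure such that $\sup_N|A_Nf|\ge\nu$ on $E$ and
$\|f\|_w^2\le2^{-\nu}|E|$. Repeat the $\nu$th pair $\lceil1/|E|\rceil$ times.
This produces polynomials $f_i$ with positive frequencies, sets $E_i$ and numbers
$t_i\to\infty$ such that
\[
\sup_N|A_Nf_i|\ge t_i\ \text{ on }E_i,\qquad \sum_i|E_i|=\infty,\qquad
\sum_i\|f_i\|_w^2<\infty .
\]

For measurable sets $E,E'\subset\T$ we have
$|E'\cap\{x:\ell x\in E\}|\to|E'||E|$ as $\ell\to\infty$. We can therefore choose
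primes $\ell_i\in{\mathcal P}$ inductively, so that $\ell_i$ exceeds the degrees
of $f_i$ and of all $T_{\ell_h}f_h$ with $h<i$, and so that the sets
$E_i'=\{x:\ell_ix\in E_i\}$ satisfy
\[
|E_h'\cap E_i'|\le|E_h||E_i|+2^{-i}\qquad(h<i).
\]
The variance of $\sum_{i\le n}1_{E_i'}$ is then at most
$\sum_{i\le n}|E_i|+O(1)$. By Chebyshev's inequality, almost every $x$ lies in
infinitely many $E_i'$.

Let $\epsilon_i$ be independent symmetric signs, and put
$f=\sum_i\epsilon_iT_{\ell_i}f_i$. The terms have disjoint spectra and
$\|T_{\ell_i}f_i\|_w^2\le2\|f_i\|_w^2$. Thus $\|f\|_w<\infty$, and
$f\in L^2(\T)$ since $w\ge1$. For almost every $x$ we have
$\sum_i|f_i(k\ell_ix)|^2<\infty$ for all $k$. So for almost every $x$, almost
surely,
\[
A_Nf(x)=\sum_i\epsilon_i\,(A_Nf_i)(\ell_ix)\qquad\text{for all }N,
\]
each series being convergent. If $x\in E_i'$, then changing the sign $\epsilon_i$
shows that $\sup_N|A_Nf(x)|\ge t_i$ with probability at least $1/2$. Hence, for
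almost every $x$, the event $\sup_N|A_Nf(x)|=\infty$ has probability at least
$1/2$. Each $f_i$ is bounded, so this is a tail event, and its probability is
$1$. By Fubini's theorem, some choice of the signs gives
$\limsup_N|A_Nf|=\infty$ a.e. This completes the proof of Theorem 3. \qed

\bigskip\noindent
{\bf Proof of Corollary 1.} (a) Applying $w\ll\sigma_{-1}$ to products of
distinct primes with $c_p>1$, we get $\sum_p(c_p-1)_+/p<\infty$. Since
$\lambda(c)-1\ge1-c$, condition (\ref{crit}) now yields
$\sum_p(1-c_p)_+/p<\infty$. Therefore $w\gg\sigma_{-1}$.

(b) For odd $p$ we have $\lambda(c_p)-1=\frac12(-1)^{(p-1)/2}$, so the series in
(\ref{crit}) converges. If $n$ is the product of the primes $p\le y$ with
$p\equiv1\pmod4$, then $w(n)/\sigma_{-1}(n)\to0$ as $y\to\infty$. \qed

\bigskip\noindent
{\bf Proof of Corollary 2.} Take $c_p=0$ for $p\in S$ and $c_p=\infty$ for
$p\notin S$. The functions in the corollary are exactly the $f\in L^2(\T)$ with
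$\|f\|_w<\infty$, and the sum in (\ref{crit}) equals
$2\sum_{p\le y,\,p\in S}1/p-\log\log y+O(1)$. \qed

\begin{thebibliography}{99}

\bibitem{bw} I. Berkes and M. Weber, On series $\sum c_kf(kx)$ and Khinchin's
conjecture. {\it Israel J. Math.} {\bf 201} (2014), 593--609; arXiv:1210.4326.

\bibitem{bo} J. Bourgain, Almost sure convergence and bounded entropy.
{\it Israel J. Math.} {\bf 63} (1988), 79--97.

\bibitem{br} A. Z. Broder, On the resemblance and containment of documents. In:
{\it Compression and Complexity of Sequences 1997}, IEEE, 21--29.

\bibitem{gt} B. Green and T. Tao, The primes contain arbitrarily long arithmetic
progressions. {\it Ann. of Math.} {\bf 167} (2008), 481--547.

\bibitem{ht} R. R. Hall and G. Tenenbaum, {\it Divisors}. Cambridge University
Press, 1988.

\bibitem{hi} T. Hilberdink, An arithmetical mapping and applications to
$\Omega$-results for the Riemann zeta function. {\it Acta Arith.} {\bf 139}
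(2009), 341--367.

\bibitem{kh} A. Khinchin, Ein Satz \"uber Kettenbr\"uche, mit arithmetischen
Anwendungen. {\it Math. Z.} {\bf 18} (1923), 289--306.

\bibitem{ko} J. F. Koksma, Estimations de fonctions \`a l'aide d'int\'egrales de
Lebesgue. {\it Bull. Soc. Math. Belg.} {\bf 6} (1953), 4--13.

\bibitem{ma} J. M. Marstrand, On Khinchin's conjecture about strong uniform
distribution. {\it Proc. London Math. Soc.} (3) {\bf 21} (1970), 540--556.

\bibitem{mo} F. M\'oricz, Moment inequalities and the strong laws of large
numbers. {\it Z. Wahrsch. Verw. Gebiete} {\bf 35} (1976), 299--314.

\bibitem{qw} A. Quas and M. Wierdl, Rates of divergence of non-conventional
ergodic averages. {\it Ergodic Theory Dynam. Systems} {\bf 30} (2010), 233--262;
arXiv:math/0409001.

\bibitem{sa} S. Sawyer, Maximal inequalities of weak type. {\it Ann. of Math.}
{\bf 84} (1966), 157--174.

\bibitem{so} K. Soundararajan, Extreme values of zeta and $L$-functions.
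{\it Math. Ann.} {\bf 342} (2008), 467--486.

\bibitem{st} E. M. Stein, On limits of sequences of operators.
{\it Ann. of Math.} {\bf 74} (1961), 140--170.

\end{thebibliography}

\end{document}
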